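\documentclass[reqno]{amsart}
\usepackage{amssymb,eucal}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\Powf}[1]{[#1]^{<\omega}}
\newcommand{\dnw}{{\downarrow}}
\newcommand{\upw}{{\uparrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\card}{card}
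\DeclareMathOperator{\crita}{crit}
\newcommand{\crit}[2]{\crita({#1};{#2})}

\begin{document}

\title[Free algebras and critical points]{Free algebras and critical points of pairs of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For varieties $\cV$ and $\cW$ of algebras, let $\crit{\cV}{\cW}$ be the least size of a semilattice that occurs as the compact congruence semilattice of a member of~$\cV$ but of no member of~$\cW$, or $\infty$ if there is none. P.~Gillibert proved that if $\cV$ is locally finite and $\cW$ is finitely generated and congruence-distributive, then $\crit{\cV}{\cW}$ is either less than $\aleph_\omega$ or equal to~$\infty$. We give a short proof, in which Kuratowski's free set theorem is applied directly to the retractions of a free algebra. It uses no condensates and no L\"owenheim--Skolem theorem. One more argument gives Gillibert's later, optimal, bound~$\aleph_2$. We also include a short proof of his general lifting theorem.
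\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
The congruences of an algebra $A$ form a lattice $\Con A$, and the finitely generated ones form a $(\vee,0)$-semilattice $\Conc A$. A homomorphism $f\colon A\to B$ induces maps $\Con f$ and $\Conc f$, which send a congruence to the congruence generated by its image. An algebra $B$ is a \emph{lifting} of a semilattice $S$ if $\Conc B\cong S$. Likewise, a diagram $\cB$ of algebras is a \emph{lifting} of a diagram $\cD$ of semilattices if the functors $\Conc\circ\cB$ and $\cD$ are isomorphic.

Write $\Conc\cV$ for the class of semilattices with a lifting in a variety~$\cV$. The \emph{critical point} $\crit{\cV}{\cW}$ of two varieties, possibly of different similarity types, is $\infty$ if $\Conc\cV\subseteq\Conc\cW$, and the least cardinality of a member of $\Conc\cV-\Conc\cW$ otherwise. Gillibert's Dichotomy Theorem \cite[Corollary~7.14]{G09} reads as follows.
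\begin{quote}\em
If $\cV$ is locally finite and $\cW$ is finitely generated and congruence-distributive, then $\crit{\cV}{\cW}$ is finite, or one of $\aleph_0,\aleph_1,\aleph_2,\dots$ \textup(with finite index\textup), or~$\infty$.
\end{quote}

The original proof encodes a diagram in a single object, its \emph{condensate}. It requires a L\"owenheim--Skolem theorem for diagrams, norm-coverings of trees, quasi-liftings, a general lifting theorem \cite[Theorem~6.9]{G09}, and an induction over products of trees. P.~Gillibert and F.~Wehrung \cite[Theorem~4-9.4]{GW} extended the dichotomy by means of their theory of larders and lifters. Gillibert \cite{G14} then showed that the critical point is at most $\aleph_2$ unless it is~$\infty$, again by using condensates, together with the Armature Lemma of~\cite{GW}. The value $\aleph_2$ is attained, by results of M.~Plo\v s\v cica \cite{P00,P03}.

We prove the Dichotomy Theorem (Theorem~\ref{T:dichotomy}) without these tools. There is no need to lift arbitrary diagrams. Liftability passes to quotients, so it is enough to treat free algebras. By compactness it is then enough to treat one diagram for each finite set~$H$, the cube of the free algebras on the subsets of~$H$. This diagram does not have to be encoded, because its vertices are already retracts of any large free algebra. A single application of Kuratowski's theorem lifts it (Proposition~\ref{P:cube}). The whole proof is contained in Sections~\ref{S:Basic}--\ref{S:Crit}.

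The next two sections are independent complements. In Section~\ref{S:aleph2} we obtain the bound $\aleph_2$, under the hypotheses of the main theorem of~\cite{G14}, still without condensates. The point is that the commutativity of a diagram can be checked on two finite subalgebras at a time, so that a free set theorem for pairs suffices. In Section~\ref{S:General} we prove the general lifting theorem of~\cite{G09}, although the dichotomy no longer depends on it. There the choices are the same as in~\cite{G09}, and only the verification is shorter.

Several ideas are borrowed. Kuratowski's theorem entered the subject with Wehrung's paper~\cite{W98}, and it was applied to congruences of free lattices in \cite{PTW,P00}. Free set theorems are related to cubes and truncated cubes in~\cite{GWcomb}. Semilattice-valued distances are used in~\cite{RTW}. The plan of choosing small subalgebras and then avoiding the supports of their congruences comes from~\cite{G09}, as do Lemmas~\ref{L:proper} and~\ref{L:compact} in substance. Lemma~\ref{L:arrow} is a form of \cite[Lemma~4.4]{G14}. The closest earlier work is \cite[Section~4]{G14}, which also starts with a lifting of the congruence semilattice of a free algebra, but then maps that algebra to a condensate. We take from it the minimization that opens the proof of Theorem~\ref{T:aleph2}. Results of \cite{G09,G14,GW} are numbered as in the arXiv versions.

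\section{Basic concepts}\label{S:Basic}
Algebras are nonempty. Semilattices are $(\vee,0)$-semilattices, and their homomorphisms preserve $\vee$ and~$0$. The set of finite subsets of $X$ is $\Powf{X}$. In a poset, $\upw a$ and $\dnw a$ are the sets of elements above and below~$a$. The congruence of $A$ generated by a pair $(x,y)$ is $\Theta_A(x,y)$.

We use the following standard facts freely. The lattice $\Con A$ may be identified with the ideal lattice $\Id\Conc A$. The map $\Con f$ preserves joins and sends $\Theta_A(x,y)$ to $\Theta_B(f(x),f(y))$. If $f\colon A\to B$ is onto, then $\Con f$ restricts to an isomorphism $\upw\ker f\to\Con B$. The functor $\Conc$ preserves direct limits.

\begin{definition}
Let $B$ be an algebra and let $S$ be a semilattice. A map $d\colon B^2\to S$ is a \emph{lifting distance} if there are $\theta\in\Con B$ and an isomorphism $\xi\colon\Conc(B/\theta)\to S$ such that
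\[
d(x,y)=\xi\bigl(\Theta_{B/\theta}(x/\theta,y/\theta)\bigr),\quad\text{for all }x,y\in B.
\]
Then $\theta=d^{-1}\set{0}$, and $\xi$ is also determined by~$d$. We write $B/d$, $x/d$, and $\xi_d$ for $B/\theta$, $x/\theta$, and~$\xi$.
\end{definition}

Thus $S$ has a lifting in a variety if and only if some member of that variety carries a lifting distance with values in~$S$. A subset $C$ of $B$ \emph{covers} $B/d$ if it meets every class of~$\theta$. If $C$ is moreover a subalgebra, then $d$ restricts to a lifting distance on~$C$, and we identify $C/d$ with~$B/d$.

\begin{lemma}\label{L:quotient}
If $d\colon B^2\to\Conc F$ is a lifting distance and $h\colon F\to A$ is a surjective homomorphism, then $(\Conc h)\circ d$ is a lifting distance.
\end{lemma}

\begin{proof}
After replacing $B$ with $B/d$, we have $d(x,y)=\xi(\Theta_B(x,y))$ for an isomorphism $\xi\colon\Con B\to\Con F$. Put $\theta=\xi^{-1}(\ker h)$. The isomorphisms $\Con(B/\theta)\cong\upw\theta\cong\upw\ker h\cong\Con A$ act by
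\[
\Theta_{B/\theta}(x/\theta,y/\theta)\mapsto\Theta_B(x,y)\vee\theta\mapsto d(x,y)\vee\ker h\mapsto(\Conc h)(d(x,y)).
\]
Restrict their composite to the compact elements.
\end{proof}

\begin{lemma}\label{L:arrow}
Let $d\colon B^2\to S$ and $d'\colon (B')^2\to S'$ be lifting distances. Let $g\colon B\to B'$ and $\varphi\colon S\to S'$ be homomorphisms such that
\[
d'(g(x),g(y))=\varphi(d(x,y)),\quad\text{for all }x,y\in B.
\]
Then $x/d\mapsto g(x)/d'$ defines a homomorphism $\bar g\colon B/d\to B'/d'$ which lifts~$\varphi$, in the sense that $\xi_{d'}\circ\Conc\bar g=\varphi\circ\xi_d$.
\end{lemma}

\begin{proof}
As $\varphi(0)=0$, the map $\bar g$ is well defined. The hypothesis says that the required equality holds on principal congruences, and these generate $\Conc(B/d)$.
\end{proof}

\begin{definition}
A pair $(\cV,\cW)$ of locally finite varieties is \emph{proper} if, for every finite $A\in\cV$, the liftings of $\Conc A$ in $\cW$ are finite and fall into finitely many isomorphism classes.
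\end{definition}

This is the hypothesis of the main theorem of~\cite{G14}. It covers the setting of~\cite{G09}:

\begin{lemma}\label{L:proper}
If $\cV$ is locally finite and $\cW$ is finitely generated and congruence-distributive, then $(\cV,\cW)$ is proper.
\end{lemma}

\begin{proof}
Let $\cW$ be generated by an algebra $M$ with $m<\omega$ elements. Then $\cW$ is locally finite. By J\'onsson's Lemma~\cite{J67}, each subdirectly irreducible member of $\cW$ is a quotient of a subalgebra of~$M$. An algebra of $\cW$ with $k<\omega$ congruences is a subdirect product of at most $k$ such members, so it has at most $m^k$ elements. It is therefore a quotient of the free algebra of $\cW$ on $m^k$ generators, which is finite.
\end{proof}

\section{Liftings of free cubes}\label{S:Cubes}
In this section $(\cV,\cW)$ is a proper pair and $\cV$ is nontrivial. For a set~$X$, let $F(X)$ be the free algebra of $\cV$ on $X\sqcup\set{o}$, where $o$ is one extra generator. For $P\subseteq X$ we view $F(P)$ as a subalgebra of~$F(X)$. Whenever a diagram consists of semilattices $\Conc A_i$, for subalgebras $A_i$ of a given algebra, its arrows are those induced by the inclusion maps.

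Given a lifting distance $d\colon B^2\to\Conc F(X)$ and a homomorphism $h\colon F(X)\to A$, we put
\[
d_h=(\Conc h)\circ d.
\]
If $B\in\cW$, $A$ is finite, and $h$ is onto, then $d_h$ is a lifting distance by Lemma~\ref{L:quotient}, and $B/d_h$ is finite because the pair is proper.

\begin{lemma}\label{L:support}
For each lifting distance $d\colon B^2\to\Conc F(X)$, there is an isotone map $s\colon\Powf{B}\to\Powf{X}$ with the following property. Let $C\in\Powf{B}$ and let $h\colon F(X)\to A$, $h'\colon F(X)\to A'$, and $f\colon A\to A'$ be homomorphisms. If $h'$ and $f\circ h$ agree on $s(C)\cup\set{o}$, then $d_{h'}=(\Conc f)\circ d_h$ on~$C^2$.
\end{lemma}

\begin{proof}
Each congruence $d(x,y)$ is generated by finitely many pairs, and these lie in $F(P_{x,y})^2$ for some finite $P_{x,y}\subseteq X$. Put $s(C)=\bigcup_{x,y\in C}P_{x,y}$. For $x,y\in C$, the congruences $d_{h'}(x,y)$ and $(\Conc f)(d_h(x,y))$ are generated by the images of those pairs under $h'$ and $f\circ h$, respectively. These images are the same.
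\end{proof}

The next lemma is due to K.~Kuratowski~\cite{K51}. We recall its proof.

\begin{lemma}\label{L:Kuratowski}
Let $n<\omega$, let $\card X=\aleph_n$, and let $\Phi\colon\Powf{X}\to\Powf{X}$ be isotone. Then $X$ has an $(n+1)$-element subset $H$ such that $\Phi(P)\cap H\subseteq P$ for all $P\subseteq H$.
\end{lemma}

\begin{proof}
If $n=0$, take $H=\set{z}$ with $z\notin\Phi(\emptyset)$. If $n>0$, choose $Y\subseteq X$ of cardinality $\aleph_{n-1}$, and then $z\in X-Y$ outside all the sets $\Phi(P)$ with $P\in\Powf{Y}$. The induction hypothesis, applied to $P\mapsto\Phi(P\cup\set{z})\cap Y$, yields an $n$-element set $H'\subseteq Y$. Put $H=H'\cup\set{z}$. For $P\subseteq H'$ we have $\Phi(P\cup\set{z})\cap H\subseteq P\cup\set{z}$. As $\Phi$ is isotone and $z\notin\Phi(P)$, also $\Phi(P)\cap H\subseteq P$.
\end{proof}

\begin{proposition}\label{P:cube}
If $\Conc F(\omega_n)$ has a lifting in~$\cW$, then so does the diagram $(\Conc F(P))_{P\subseteq H}$, for every set $H$ with $n+1$ elements.
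\end{proposition}

\begin{proof}
Up to isomorphism the diagram depends only on~$n$, so we are free to choose~$H$. Put $X=\omega_n$. Let $d\colon B^2\to\Conc F(X)$ be a lifting distance with $B\in\cW$, and let $s$ be as in Lemma~\ref{L:support}.

For $P\in\Powf{X}$, let $r_P\colon F(X)\to F(P)$ be the retraction that sends every element of $X-P$ to~$o$, and put $d_P=d_{r_P}$. Choose a finite set $T_P\subseteq B$ that covers $B/d_P$, and let $C_P$ be the subalgebra of $B$ generated by $\bigcup_{R\subseteq P}T_R$. Then $C_P$ is finite, it covers $B/d_P$, and it increases with~$P$. Lemma~\ref{L:Kuratowski} gives an $(n+1)$-element set $H\subseteq X$ such that
\[
s(C_P)\cap H\subseteq P,\quad\text{for all }P\subseteq H.
\]
Let $P\subseteq Q\subseteq H$ and let $f\colon F(P)\to F(Q)$ be the inclusion map. The homomorphisms $r_Q$ and $f\circ r_P$ agree on all generators outside $Q-P$, hence on $s(C_P)\cup\set{o}$. Therefore $d_Q=(\Conc f)\circ d_P$ on~$C_P^2$. By Lemma~\ref{L:arrow}, the inclusion $C_P\subseteq C_Q$ induces a homomorphism $C_P/d_P\to C_Q/d_Q$ which lifts $\Conc f$. Being induced by inclusions, these homomorphisms form a commutative diagram. It is the required lifting, with natural isomorphism $(\xi_{d_P})_{P\subseteq H}$.
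\end{proof}

\section{Critical points}\label{S:Crit}
The passage from finite to infinite diagrams is a compactness argument, as in \cite[Theorem~7.11]{G09}.

\begin{lemma}\label{L:compact}
Let $(\cV,\cW)$ be a proper pair. Let $A\in\cV$ be the union of a directed family $(A_i)_{i\in I}$ of distinct finite subalgebras, with $I$ ordered by inclusion of the~$A_i$. If $(\Conc A_i)_{i\in K}$ has a lifting in $\cW$ for each finite $K\subseteq I$, then $\Conc A$ has a lifting in~$\cW$.
\end{lemma}

\begin{proof}
For each~$i$, choose a set $R_i$ of representatives for the isomorphism classes of liftings of $\Conc A_i$ in~$\cW$. It is a finite set of finite algebras. For finite $K\subseteq I$, let $L_K$ be the set of all liftings of $(\Conc A_i)_{i\in K}$, taken together with their natural isomorphisms, whose $i$th algebra lies in $R_i$ for each $i\in K$. The sets $L_K$ are finite and nonempty, and they form an inverse system under restriction. Hence their inverse limit is nonempty. An element of it is a lifting $(B_i)_{i\in I}$ of $(\Conc A_i)_{i\in I}$ in~$\cW$, and
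\[
\Conc\varinjlim B_i\cong\varinjlim\Conc B_i\cong\varinjlim\Conc A_i\cong\Conc A.\qedhere
\]
\end{proof}

\begin{theorem}[Dichotomy Theorem]\label{T:dichotomy}
Let $\cV$ be a locally finite variety and $\cW$ a finitely generated congruence-distributive variety, or, more generally, let $(\cV,\cW)$ be any proper pair. Then either $\crit{\cV}{\cW}<\aleph_\omega$ or $\Conc\cV\subseteq\Conc\cW$.
\end{theorem}

\begin{proof}
The pair is proper in both cases, by Lemma~\ref{L:proper}. If $\cV$ is trivial, then the containment holds. Suppose that $\cV$ is nontrivial and that $\crit{\cV}{\cW}$ is not less than~$\aleph_\omega$. By local finiteness, $\Conc F(\omega_n)$ has at most $\aleph_n$ elements, so it has a lifting in~$\cW$, for every $n<\omega$.

Let $Y$ be a nonempty set. Then $F(Y)$ is the directed union of the finite algebras $F(P)$, for $P\in\Powf{Y}$, and any finitely many of these belong to a cube $(F(P))_{P\subseteq H}$ with $H$ finite and nonempty. By Proposition~\ref{P:cube} and Lemma~\ref{L:compact}, $\Conc F(Y)$ has a lifting in~$\cW$. Every $A\in\cV$ is a quotient of some such $F(Y)$, so $\Conc A$ has a lifting in $\cW$ by Lemma~\ref{L:quotient}.
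\end{proof}

\section{The bound $\aleph_2$}\label{S:aleph2}
We now replace Kuratowski's theorem with a result of A.~Hajnal and A.~M\'at\'e~\cite{HM}. We recall how it follows from a case of L\'az\'ar's free set theorem (\cite{L36}, see also~\cite{H61}): \emph{if $\card\Omega=\aleph_2$ and $G(\beta)$ is a countable set for each $\beta\in\Omega$, then there is $\Omega'\subseteq\Omega$ of cardinality $\aleph_2$ such that $\gamma\notin G(\beta)$ for all distinct $\beta,\gamma\in\Omega'$}.

\begin{lemma}\label{L:HM}
Let $\Phi\colon\omega_2\times\omega_2\to\Powf{\omega_2}$ be symmetric. For each $n<\omega$, there is an $n$-element set $H\subseteq\omega_2$ such that $\Phi(\alpha,\beta)\cap H\subseteq\set{\alpha,\beta}$ for all $\alpha,\beta\in H$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $H$ can be found inside any $\Omega\subseteq\omega_2$ of cardinality~$\aleph_2$. This is trivial for $n=0$. For $n>0$, take a countably infinite $Z\subseteq\Omega$, and let $\Omega'$ be given by L\'az\'ar's theorem for $G(\beta)=\bigcup_{\alpha\in Z}\Phi(\alpha,\beta)$. Remove from $\Omega'$ the countable set $Z\cup\bigcup_{\alpha\in Z}\Phi(\alpha,\alpha)$. Let $H'\subseteq\Omega'$ be an $(n-1)$-element set given by the induction hypothesis, and choose $\alpha\in Z$ outside the finite set $\bigcup_{\beta,\gamma\in H'}\Phi(\beta,\gamma)$. Then $H=H'\cup\set{\alpha}$ is as required.
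\end{proof}

\begin{theorem}\label{T:aleph2}
For every proper pair $(\cV,\cW)$, either $\crit{\cV}{\cW}\le\aleph_2$ or $\Conc\cV\subseteq\Conc\cW$.
\end{theorem}

\begin{proof}
We may assume that $\cV$ is nontrivial and that $\crit{\cV}{\cW}>\aleph_2$. Put $X=\omega_2$. There is a lifting distance $d\colon B^2\to\Conc F(X)$ with $B\in\cW$. Let $s$ be as in Lemma~\ref{L:support}. Let $A\in\cV$ and fix $e\in A$. By Lemma~\ref{L:compact}, it suffices to lift $(\Conc A_i)_{i\in I}$ for a finite family of distinct finite subalgebras $A_i$ of $A$ containing~$e$. We write $i\le j$ if $A_i\subseteq A_j$, and then $\varphi_{i,j}\colon\Conc A_i\to\Conc A_j$ is the induced map.

\emph{Quotients of maximal size.} This step follows \cite[Lemmas~4.1 and~4.2]{G14}. For infinite $Y\subseteq X$, let $E_i(Y)$ be the nonempty set of all surjective homomorphisms $F(X)\to A_i$ that send every generator outside~$Y$, including~$o$, to~$e$. As the pair is proper, we can put
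\[
m_i(Y)=\max\setm{\card(B/d_h)}{h\in E_i(Y)}.
\]
This integer is isotone in~$Y$. Fix $Y$ of cardinality $\aleph_2$ with $\sum_{i\in I}m_i(Y)$ as small as possible, and partition it into sets $Y_\alpha$, for $\alpha<\omega_2$, each of cardinality~$\aleph_2$. Then $m_i(Y_\alpha)=m_i(Y)$ for all $i$ and~$\alpha$. Choose $u_{i,\alpha}\in E_i(Y_\alpha)$ attaining this maximum, and a finite subalgebra $C_\alpha$ of $B$ that covers $B/d_{u_{i,\alpha}}$ for all $i\in I$.

\emph{The objects.} Apply Lemma~\ref{L:HM} to the finite sets
\[
\Phi(\alpha,\beta)=\setm{\gamma<\omega_2}{Y_\gamma\cap s(C_\alpha\cup C_\beta)\neq\emptyset}
\]
to get distinct ordinals $\alpha_i$, for $i\in I$. Abbreviate $Y_{\alpha_i}$, $C_{\alpha_i}$, $u_{i,\alpha_i}$ to $Y_i$, $C_i$,~$u_i$. Thus
\begin{equation}\label{E:free}
Y_l\cap s(C_i\cup C_j)=\emptyset,\quad\text{for all $i,j,l\in I$ with }l\notin\set{i,j}.
\end{equation}
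Let $h_j\colon F(X)\to A_j$ be the homomorphism that agrees with $u_l$ on $Y_l$ for each $l\le j$, and sends all other generators to~$e$. It is onto because $u_j$ is, so $h_j\in E_j(Y)$. Put $d_j=d_{h_j}$ and $B_j=B/d_j$.

The generators on which $h_j$ and $u_j$ differ lie in sets $Y_l$ with $l\neq j$. By \eqref{E:free} and Lemma~\ref{L:support}, $d_j=d_{u_j}$ on~$C_j^2$. Hence the image of $C_j$ in $B_j$ has $m_j(Y)$ elements. As $\card B_j\le m_j(Y)$, it follows that \emph{$C_j$ covers~$B_j$}.

\emph{The arrows.} Let $i\le j\le k$. The generators on which $h_j$ and $h_k$ differ lie in sets $Y_l$ with $l\nleq j$, and so with $l\notin\set{i,j}$. By \eqref{E:free} and Lemma~\ref{L:support},
\begin{equation}\label{E:natural}
d_k=\varphi_{j,k}\circ d_j\quad\text{on }(C_i\cup C_j)^2.
\end{equation}
By Lemma~\ref{L:arrow}, the rule $x/d_j\mapsto x/d_k$, for $x\in C_j$, defines a homomorphism $g_{j,k}\colon B_j\to B_k$ which lifts~$\varphi_{j,k}$. Clearly $g_{j,j}=\id$. Finally let $x\in C_i$, and choose $y\in C_j$ with $d_j(x,y)=0$. Then $d_k(x,y)=0$ by~\eqref{E:natural}, so
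\[
g_{j,k}(g_{i,j}(x/d_i))=g_{j,k}(y/d_j)=y/d_k=x/d_k=g_{i,k}(x/d_i).
\]
Thus $(B_i,g_{i,j})_{i\le j\text{ in }I}$ is a diagram in~$\cW$, and it lifts $(\Conc A_i)_{i\in I}$.
\end{proof}

\section{The general lifting theorem}\label{S:General}
This section depends only on Section~\ref{S:Basic}. We fix a poset~$I$, a small category~$J$, and a family $\vec\kappa=(\kappa_i)_{i\in I}$ of infinite cardinals. The definitions below are those of~\cite{G09}; they are needed to state the theorem. Ideals of a poset are its nonempty directed lower subsets. For a semilattice homomorphism~$\varphi$, the map $\Id\varphi$ sends an ideal to the ideal generated by its image.

\begin{definition}
A \emph{kernel} of a poset $U$ is a finite set $V\subseteq U$ such that $V\cap\dnw u$ has a largest element $V\cdot u$ for each $u\in U$. Then $V\cap\bu$ also has a largest element $V\cdot\bu$ for each ideal $\bu$ of~$U$. A \emph{norm-covering} of $I$ is a poset~$U$, in which each finite set lies in a kernel, together with an isotone map $u\mapsto|u|$ from $U$ to~$I$.

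An ideal $\bu$ of $U$ is \emph{sharp} if the norms of its elements have a maximum~$|\bu|$. It is \emph{extreme} if it is maximal among the sharp ideals with that norm. Let $E$ be the poset of extreme ideals and $E^=$ the set of its non-maximal elements. The norm-covering is \emph{$\vec\kappa$-compatible} if, whenever $\Phi$ is an isotone map from $E$ to the power set of $U$ with $\card\Phi(\bu)<\kappa_{|\bu|}$ on~$E^=$, there is an isotone $\sigma\colon I\to E$ such that
\begin{equation}\label{E:sigma}
|\sigma(i)|=i\quad\text{and}\quad\Phi(\sigma(i))\cap\sigma(i')\subseteq\sigma(i),\quad\text{for all $i\le i'$ in $I$}.
\end{equation}
\end{definition}

We fix a norm-covering $U$ of~$I$.

\begin{definition}
Let $\vec D=(D_i,\varphi_{i,i'})_{i\le i'\text{ in }I}$ be a diagram of semilattices. A kernel $V$ is a \emph{support} of $a\in\prod_{u\in U}D_{|u|}$ if $a_u=\varphi_{|V\cdot u|,|u|}(a_{V\cdot u})$ for all $u\in U$. The \emph{condensate} $\Cond(\vec D,U)$ consists of the elements that have a support.
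\end{definition}

A kernel containing a support is again a support, so the condensate is a subsemilattice of the product. For $a\in\Cond(\vec D,U)$ and $\bu\in E$, the net $(a_u)_{u\in\bu}$ is eventually constant, with value
\begin{equation}\label{E:pi}
\pi_\bu(a)=\varphi_{|V\cdot\bu|,|\bu|}(a_{V\cdot\bu}),\quad\text{for any support $V$ of $a$}.
\end{equation}
Natural transformations act on condensates coordinatewise. Being an eventual coordinate, $\pi_\bu\colon\Cond(\vec D,U)\to D_{|\bu|}$ is a homomorphism, natural in~$\vec D$. We put $N_\bu=\pi_\bu^{-1}\set{0}$, an element of $\Id\Cond(\vec D,U)$.

\begin{lemma}\label{L:pi}
The map $\Id\pi_\bu$ restricts to an isomorphism $\upw N_\bu\to\Id D_{|\bu|}$.
\end{lemma}

\begin{proof}
Any two elements $a,a'$ of the condensate have a common support $V$ with $|V\cdot\bu|=|\bu|$. Restriction to $V$ identifies the semilattice of all elements with support $V$ with $\prod_{v\in V}D_{|v|}$, and it turns $\pi_\bu$ into the projection on the factor $V\cdot\bu$. So $\pi_\bu$ is onto. Also, if $\pi_\bu(a)\le\pi_\bu(a')$, then $a\le a'\vee b$ for some $b\in N_\bu$: in that finite product, replace the coordinate $V\cdot\bu$ of $a$ with~$0$. These two facts show that $M\mapsto\pi_\bu^{-1}(M)$ is the inverse map.
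\end{proof}

\begin{definition}\label{D:quasi}
Let $\cD$ be a diagram of semilattices indexed by $I\times J$, and let $\cK$ be a class of similar algebras. A \emph{$U$-quasi-lifting} of $\cD$ in $\cK$ consists of a functor $\cA\colon J\to\cK$ and homomorphisms $\tau^j\colon\Conc\cA(j)\to\Cond(\cD(-,j),U)$, natural in~$j$, such that for all $j$ and all $\bu\in E$, the map
\[
\upw\alpha_\bu^j\to\upw N_\bu,\qquad\beta\mapsto(\Id\tau^j)(\beta)\vee N_\bu
\]
is an isomorphism. Here $\alpha_\bu^j\in\Con\cA(j)$ corresponds to the ideal $(\tau^j)^{-1}(N_\bu)$.
\end{definition}

\begin{definition}\label{D:LS}
The class $\cK$ is \emph{L\"owenheim--Skolem} for $(U,J,\vec\kappa)$ if the following holds. Let $\cA\colon J\to\cK$ be a functor and let $\alpha_\bu^j\in\Con\cA(j)$ satisfy $\sum_j\card\Conc(\cA(j)/\alpha_\bu^j)<\kappa_{|\bu|}$ for all $\bu\in E^=$. Then there are subalgebras $B_\bu^j$ of $\cA(j)$, for $\bu\in E^=$, such that:
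\begin{enumerate}
\item $B_\bu^j$ increases with~$\bu$, and $\cA(f)(B_\bu^j)\subseteq B_\bu^k$ for each $f\colon j\to k$ in~$J$.
\item $B_\bu^j/\alpha_\bu^j$ belongs to~$\cK$, and its embedding into $\cA(j)/\alpha_\bu^j$ induces an isomorphism of congruence lattices.
\item $\sum_j\card B_\bu^j<\kappa_{|\bu|}$.
\end{enumerate}
\end{definition}

The following is \cite[Theorem~6.9]{G09}.

\begin{theorem}\label{T:general}
Let $U$ be $\vec\kappa$-compatible. Let $\cK$ be closed under homomorphic images and L\"owenheim--Skolem for $(U,J,\vec\kappa)$. Let $\cD$ be a diagram of semilattices indexed by $I\times J$, with $\sum_j\card\cD(i,j)<\kappa_i$ for all $i\in I$. If $\cD$ has a $U$-quasi-lifting in~$\cK$, then it has a lifting in~$\cK$.
\end{theorem}

\begin{proof}
With the notation of Definition~\ref{D:quasi}, put $t^j(x,y)=\tau^j(\Theta_{\cA(j)}(x,y))$ and $d_\bu^j=\pi_\bu\circ t^j$. That definition and Lemma~\ref{L:pi} give isomorphisms
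\[
\Con(\cA(j)/\alpha_\bu^j)\cong\upw\alpha_\bu^j\cong\upw N_\bu\cong\Id\cD(|\bu|,j).
\]
They send the congruence generated by $(x/\alpha_\bu^j,y/\alpha_\bu^j)$ successively to $\Theta_{\cA(j)}(x,y)\vee\alpha_\bu^j$, to $\dnw t^j(x,y)\vee N_\bu$, and to $\dnw d_\bu^j(x,y)$. So $d_\bu^j$ is a lifting distance with quotient $\cA(j)/\alpha_\bu^j$, and Definition~\ref{D:LS} provides subalgebras $B_\bu^j$ for $\bu\in E^=$. Put $B_\bu^j=\cA(j)$ for maximal~$\bu$. Then (1) and (2) of Definition~\ref{D:LS} hold on all of~$E$. By~(2), $d_\bu^j$ restricts to a lifting distance on $B_\bu^j$, with quotient in~$\cK$.

Choose a support of each $t^j(x,y)$. Let $\Phi(\bu)$ be the union of the chosen supports, over all $j$ and all $x,y\in B_\bu^j$. Then $\Phi$ is isotone, and $\card\Phi(\bu)<\kappa_{|\bu|}$ on $E^=$ by~(3). Let $\sigma$ be an isotone map satisfying~\eqref{E:sigma}.

Let $i\le i'$ in~$I$, let $f\colon j\to k$ in~$J$, and let $x,y\in B_{\sigma(i)}^j$. The chosen support $V$ of $t^j(x,y)$ lies in $\Phi(\sigma(i))$, so $V\cdot\sigma(i')=V\cdot\sigma(i)$. Using first naturality in $j$ and then~\eqref{E:pi}, we get
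\begin{align*}
d_{\sigma(i')}^k\bigl(\cA(f)(x),\cA(f)(y)\bigr)&=\cD(\id_{i'},f)\bigl(d_{\sigma(i')}^j(x,y)\bigr)\\
&=\cD(i\le i',f)\bigl(d_{\sigma(i)}^j(x,y)\bigr).
\end{align*}
By Lemma~\ref{L:arrow}, $\cA(f)$ induces a homomorphism $B_{\sigma(i)}^j/d_{\sigma(i)}^j\to B_{\sigma(i')}^k/d_{\sigma(i')}^k$ which lifts $\cD(i\le i',f)$. These homomorphisms respect identities and composition because $\cA$ does, so they form a lifting of~$\cD$.
\end{proof}

\begin{remark}
The assumption that the $\kappa_i$ are infinite is tacit in \cite[Theorem~6.9]{G09}, and it cannot be dropped. Let $I=\set{0,1}$, let $J$ be trivial, let $\kappa_0=\kappa_1=3$, and let $U$ consist of a least element, of norm~$0$, and three atoms, of norm~$1$. Let $\cK$ be the variety of Boolean algebras, and let $\cD$ be the zero map between two-element semilattices. All other hypotheses hold, as the condensate is the Boolean semilattice $2^4$, but $\cD$ has no lifting in~$\cK$.
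\end{remark}

\section{Conclusion}
For a proper pair with $\cV$ nontrivial, the containment $\Conc\cV\subseteq\Conc\cW$ is decided by the single semilattice $\Conc F(\omega_2)$, and the proof needs only homomorphisms from $F(\omega_2)$ onto finite algebras. The arguments of Sections~\ref{S:Cubes}--\ref{S:aleph2} rely on free algebras, so they do not replace the theory of~\cite{GW} for general functors. We have not considered the versions of the dichotomy for quasivarieties \cite{GW,G14}, nor the example with critical point $\aleph_1$ in \cite[Section~8]{G09}.

\end{document}
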